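\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks
\newcommand{\cH}{{\cal H}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cG}{{\cal G}}
\newcommand{\sk}[1]{\bm\sigma\!\cdot\!\bm{#1}}
\newcommand{\tk}[1]{\bm\tau\!\cdot\!\bm{#1}}

\begin{document}

\title{All-order double logarithms in the $B_c\to J/\psi$ helicity form factors\\ and the $B_c\to J/\psi+(P,V,\ell\nu_\ell)$ decays at large recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the four $B_c\to J/\psi$ helicity form factors (HFFs) at large recoil to all orders in $\alpha_s\ln^2(m_b/m_c)$, at leading power in $m_c/m_b$ and for the graphs without spectator annihilation. Such a resummation was known only for $B_c\to\eta_c$ with quarks at relative rest. We derive it with open spin indices and arbitrary relative momenta, so that it covers every polarization and all orders in the velocities of the valence quarks. The transverse HFFs contain a tower of crossed graphs that is absent for the $\eta_c$. Our formula reproduces the all-order $\eta_c$ result and the known one-loop double logarithms of $\cH_{1,2}$ and $\cH_t-\cH_0$. For $\cH_t(0)=A_0(0)$, which governs $B_c\to J/\psi\pi$, the coefficient of $(\alpha_s/4\pi)\ln^2(m_b/m_c)$ is $3C_F/4-C_A/4$. The published value $C_F/2-3C_A/8$ has the opposite sign, and we identify the term that it lacks. We then give the resummed two-body widths, the ratio ${\cal R}_{K/\pi}$ and the differential $\tau/\mu$ ratio. These results describe the heavy-quark limit and do not replace the lattice value of ${\cal R}_{J/\psi}$.
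\end{abstract}

\maketitle

\section{Introduction}

The $B_c$ meson and the $J/\psi$ both consist of heavy quarks only. The transition between them therefore tests the $b\to c$ current in a setting where much of the strong dynamics can be calculated. Interest in it is driven by the ratio ${\cal R}_{J/\psi}={\cal B}(B_c\to J/\psi\tau\nu)/{\cal B}(B_c\to J/\psi\mu\nu)$, for which LHCb now finds $0.51\pm0.12({\rm stat.})\pm0.08({\rm syst.})$~\cite{LHCb}.

The semi-leptonic and two-body decays are described by four helicity form factors (HFFs). Cheng, Zhang, Zeng, Fu and Wu~\cite{Cheng} calculated them from light-cone sum rules, without radiative corrections. At the physical quark masses the most precise determination comes from lattice QCD~\cite{HPQCD,Harrison}, which gives ${\cal R}_{J/\psi}=0.2597(27)$. In non-relativistic QCD the form factors are known at one loop~\cite{BellThesis,QS,QSYZ}, with relativistic corrections at tree level~\cite{Zhu}, and recently at two loops~\cite{Shi,Tao}.

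No fixed order determines the behaviour of the HFFs for $m_b\gg m_c$, because each loop brings two powers of $\ln(m_b/m_c)$. These logarithms come both from soft gluons and from ladders of soft quarks of the kind found in Ref.~\cite{Gorshkov}. Bell, B\"oer, Feldmann, Horstmann and Shtabovenko summed them for $B_c\to\eta_c$~\cite{Bell1} and confirmed the result through three loops~\cite{Bell2}. Their integral equations were solved in Ref.~\cite{Bell3}. That work treats a pseudoscalar final state at leading order in the quark velocities. We know of no all-order result for the $J/\psi$.

In this paper we obtain one. We take the momentum regions and the Sudakov weights from Ref.~\cite{Bell1}, and the closed forms of two scalar functions from Ref.~\cite{Bell3}. The new results are: I) the resummed amplitude as a matrix in the quark spins, for arbitrary relative momenta in both mesons; II) all four HFFs in terms of light-cone distribution amplitudes (LCDAs), with explicit two- and three-loop coefficients; III) a correction to the one-loop heavy-quark limit of $A_0(0)$ given in Ref.~\cite{QSYZ}.

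Section~\ref{sec:II} contains the derivation. Section~\ref{sec:III} gives the HFFs, compares them with fixed-order results and applies them to the decays. Section~\ref{sec:IV} is a summary.

\section{Theoretical Framework}\label{sec:II}

Let $M=m_{B_c}$, $m_\psi=m_{J/\psi}$ and $\lambda=(M^2+m_\psi^2-q^2)^2-4M^2m_\psi^2$. The semi-leptonic width is
\begin{equation}
\frac{d\Gamma_\ell}{dq^2}=\frac{G_F^2|V_{cb}|^2\lambda^{3/2}}{192\pi^3M^3}\Big(1-\frac{m_\ell^2}{q^2}\Big)^2
\bigg[\Big(1+\frac{m_\ell^2}{2q^2}\Big)\sum_{i=0,1,2}\cH_i^2+\frac{3m_\ell^2}{2q^2}\cH_t^2\bigg].
\label{eq:width}
\end{equation}
The HFFs~\cite{BFW,Cheng} are related to the usual form factors by
\begin{align}
\cH_t&=A_0, &
\cH_0&=\frac{(M+m_\psi)^2(M^2-m_\psi^2-q^2)A_1-\lambda A_2}{2m_\psi(M+m_\psi)\sqrt\lambda},\nonumber\\
\cH_1&=\frac{\sqrt{2q^2}}{M+m_\psi}V, &
\cH_2&=\sqrt{\frac{2q^2}{\lambda}}\,(M+m_\psi)A_1 .
\label{eq:def}
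\end{align}
We write $m=m_c$ and $\hat q=q^2/m_b^2$, so that the recoil energy is $E\simeq m_b(1-\hat q)/2$. We consider $m_b\sim E\gg m\gg\Lambda_{\rm QCD}$ and define
\begin{equation}
L=\ln\frac Em,\qquad z=\frac{\alpha_sC_F}{4\pi}L^2,\qquad
\epsilon=1-\frac{C_A}{2C_F}=-\frac1{N_c^2-1}.
\end{equation}
We keep the leading power of $m/m_b$ and all powers of $z$, and drop terms with fewer logarithms per loop. As in Ref.~\cite{Bell1}, the spectator antiquark runs from the $B_c$ into the charmonium. Graphs in which the $J/\psi$ is created from gluons, which start at two loops~\cite{Shi}, are not included.

\subsection{The double-logarithmic regions}

We use components with $k^2=k^+k^--\bm k^2$, in a frame where the charmonium has unit plus momentum and no transverse momentum, and write $x=k^+$. The external quarks are on shell. The final antiquark $k_0$ has $(x,\bm k)=(\bar u,\bm p)$. The final quark, called the active quark, has $(u,-\bm p)$ with $u=1-\bar u$; we keep its mass $m_1$ free in this section. The initial spectator has momentum $l$, with $l^+\sim m/E$. We assume $u\sim\bar u\sim1$ and $|\bm p|,|\bm l|\lesssim m$. For a spectator momentum $k$ we set
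\begin{equation}
\eta=\sqrt{\frac{\alpha_sC_F}{2\pi}}\,\ln\frac{\bar u}{x},\qquad
\rho=\sqrt{\frac{\alpha_sC_F}{2\pi}}\,\ln\frac{k^-}{k_0^-}.
\end{equation}
To our accuracy the mass shell requires $\rho\ge\eta$, and $k=l$ is the point $\rho=\eta=\sqrt{2z}$.

Our input is the following pair of rules from Ref.~\cite{Bell1}.
\begin{enumerate}
\item[(i)] Soft-quark logarithms arise when the spectator passes through on-shell momenta $k_{n+1}=l,k_n,\dots,k_1,k_0$ with $x_0\gg x_1\gg\dots\gg x_{n+1}$ and $k_0^-\ll k_1^-\ll\dots\ll k_{n+1}^-$. Each loop has the measure $dx\,d^2k/(16\pi^3)$ and gives a double logarithm if its integrand is $1/[x(\bm k^2+m^2)]$.
\item[(ii)] The remaining double logarithms come from eikonal soft gluons. They multiply such a configuration by $e^{-z}\prod_{i=1}^ne^{-(\rho_{i+1}-\rho_i)\eta_i}$.
\end{enumerate}
As usual in double-logarithmic calculations, these rules rest on an analysis of momentum regions and are not a mathematical theorem. They concern denominators and colour flow, and do not refer to the spin of the final state.

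We shall also need rule (ii) for a crossed graph. It applies there by colour coherence. A soft gluon $\kappa$ with $k_i^-\ll\kappa^-\ll k_{i+1}^-$ is emitted while the spectator has momentum $k_i$. The other fast partons are then the active quark and, in the graphs selected below, at most one gluon. Their on-shell minus momenta are much smaller than $\kappa^-$, so those with plus momentum above $\kappa^+$ act as a single charge. For $\kappa^+\ll x_i$ this charge includes the spectator and is a singlet. For $x_i\ll\kappa^+\ll1$ it is a triplet, whichever graph produced it. Integrating $-(\alpha_sC_F/2\pi)\,d\ln\kappa^+d\ln\kappa^-$ over the latter region gives the exponent $-(\rho_{i+1}-\rho_i)\eta_i$. Gluons with $\kappa^-\gg l^-$ see only the $b\to c$ vertex and give $e^{-z}$.

Each soft-quark loop thus acts as the operator
\begin{equation}
(\cK f)(\rho,\eta)=\int_0^\eta d\eta'\int_{\eta'}^\rho d\rho'\,e^{-(\rho-\rho')\eta'}f(\rho',\eta').
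\label{eq:K}
\end{equation}
Since $0\le\cK^n1\le(\rho\eta)^n/n!^2$, the series $\cG=(1-\cK)^{-1}=\sum_n\cK^n$ converges. We define
\begin{equation}
F(z)=\cG1,\qquad W(z)=\cG^21-1\qquad\text{at }\rho=\eta=\sqrt{2z}.
\label{eq:FW}
\end{equation}

\subsection{The contributing graphs}

We use the gauge $A^+=0$ and two-component spinors~\cite{BKS,LB}, and treat the antiquark as a particle of opposite colour. The Pauli matrices $\sigma^i$ act on the spectator and $\tau^i$ on the active quark, with $i=1,2$. With $\bm\Pi=\bm k-g\bm A$, the Dirac equation gives $k^+\psi_-=(m-i\sk\Pi)\psi_+$ and the light-front Hamiltonian
\begin{equation}
H=gA^-+(m+i\sk\Pi)\frac1{k^+}(m-i\sk\Pi).
\label{eq:H}
\end{equation}
Define
\begin{equation}
K=m-i\sk k,\qquad N(k)=\frac{mK}{\bm k^2+m^2}=m(K^\dagger)^{-1}.
\end{equation}
The spectator current for $k\to k'$ is
\begin{equation}
J^+=2,\qquad J^i=\frac{i\sigma^iK}{x}-\frac{iK'^\dagger\sigma^i}{x'},\qquad J^-=\frac{2K'^\dagger K}{xx'}.
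\end{equation}
With $Q=k'-k$, and colour and coupling removed, it produces the field $\cA^\mu=(J^\mu-Q^\mu J^+/Q^+)/(-Q^2)$. For ordered momenta $-Q^2\simeq x'k^-$, so that
\begin{equation}
\cA^i=\frac{i\sigma^iN(k)}{mx'},\qquad
\cA^-=\frac2{x'^2}\Big[1+\frac{K'^\dagger N(k)}m\Big].
\label{eq:field}
\end{equation}

Once the spectator line is on shell, a graph of rule (i) is a tree with $n+1$ such sources; source $i$ is the transition $k_i\to k_{i-1}$. We now show that for $n\ge1$, in every spin state, \emph{the leading power comes only from graphs in which the active quark meets the sources in their natural order, singly or in adjacent pairs.}

A double logarithm needs $\prod_idx_i/x_i$, so it suffices to count powers of the $x_i$ at fixed transverse momenta. We set $m\sim|\bm k_i|\sim x_0\sim1$. Then $k_i^-\sim1/x_i$ and $m_b\sim E\sim1/x_{n+1}$.

First consider the field $\cA_I$ of a gluon tree with source set $I$. Let $i=\min I$, $j=\max I$ and $w_I=\prod_{h\in I}x_{h-1}^{-1}$. We claim that
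\begin{equation}
\cA_I^\perp\lesssim w_I,\qquad \cA_I^-\lesssim\frac{w_I}{x_{i-1}},\qquad
\cA_I^\perp\lesssim w_I\frac{x_j}{x_{j-1}}\quad\text{if }|I|\ge2.
\label{eq:bounds}
\end{equation}
For one source this is Eq.~(\ref{eq:field}). For more we use induction. The source of $\cA_I^\perp$ in the Yang--Mills equation has terms of the form $Q^+\cA^-\cA^\perp$, $Q^\perp\cA^\perp\cA^\perp$ and $(\cA^\perp)^3$, all at most of order $w_Ix_{i-1}/x_{j-1}$. Dividing by $-Q_I^2\sim x_{i-1}/x_j$ gives the last bound. Gauss's law reads
\begin{equation}
\cA_I^-=\frac{2\bm Q_I\!\cdot\!\bm{\cA}_I}{Q_I^+}+\frac{2J_I^+}{(Q_I^+)^2},\qquad J_I^+\sim Q^+\cA^\perp\cA^\perp ,
\label{eq:gauss}
\end{equation}
and gives the second bound. For $|I|\ge2$ that bound is reached only by the $J_I^+$ term with $|I|=2$.

Next call the set of sources that meets a quark line at one vertex a block. Number the blocks $I_1,\dots,I_r$ along the active line from the final state, and put last those attached to the weak vertex or to the $b$ quark. Let $M_s=\max(I_1\cup\dots\cup I_s)$. Block $s$, with its adjoining propagator, has weight at most
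\begin{equation}
w_{I_s}\,\frac{x_{M_s}}{x_{\min I_s-1}}.
\label{eq:block}
\end{equation}
On the active line this holds because the propagator is $1/k^-_{M_s}$ and the vertices of Eq.~(\ref{eq:H}) obey Eq.~(\ref{eq:bounds}). Equality needs $|I_s|\le2$, and for the transverse vertices it also needs $1\in I_s$. On the $b$ line, a block $I$ with $i=\min I$ has a denominator of at least $m_b^2x_{i-1}$. The mass vertex $m_bx_{i-1}\cA_I^\perp$ then gives $x_{n+1}\cA_I^\perp$, and the other vertices give at most $w_Ix_{n+1}^2/x_{i-1}^2$. A gluon contained in $\psi_-$ at the weak vertex also gives $x_{n+1}\cA_I^\perp$. A block off the active line therefore reaches the bound~(\ref{eq:block}) only if it is $\{1\}$.

Finally, let $1=\mu_1<\dots<\mu_r$ be the minima of the blocks in increasing order. Including the measure $\prod_{i=1}^nx_i$, the graph has weight at most
\begin{equation}
x_{n+1}\prod_{s=1}^{r-1}\frac{x_{M_s}}{x_{\mu_{s+1}-1}},
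\end{equation}
where $x_{n+1}$ is the Born weight. The first $s$ blocks lie in $[1,M_s]$, and source $M_s+1$, if it exists, lies in another block. Hence $\mu_{s+1}\le M_s+1$, and every factor is at most one. All factors equal one only if the first $s$ blocks fill $[1,M_s]$ for each $s$. In particular, $\{1\}$ can be the last block only for $n=0$. This proves the statement.

The amplitude thus has the two parts familiar from heavy-to-light form factors~\cite{BF1,BF2}. The soft-overlap part is a chain of single and double rungs. The factorizable part has a transverse gluon at the weak vertex or on the $b$ line. It has no soft-quark logarithms and equals its Born value times $e^{-z}$.

\subsection{Summation with open spins}

We write the sum of the chains that start from spectator momentum $k$ as $-(2g^2C_F/\bar u^2)\,\cM(k)$, leaving out the factor $e^{-z}$. Its spin dependence involves
\begin{equation}
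X=\tfrac12(\tau^1\sigma^1+\tau^2\sigma^2),\qquad X^2=\tfrac12(1-\tau^3\sigma^3).
\end{equation}
The eigenvalue of $X$ is $-1$ for the singlet, $+1$ for the longitudinal triplet and $0$ for the transverse triplet. The Pauli algebra gives
\begin{equation}
X\,\tk k=X^2\sk k,\quad \tk p\,X=\sk p\,X^2,\quad
\tau^i\tau^j\sigma^i\sigma^j=4X^2,\quad \tau^j\tau^i\sigma^i\sigma^j=4(1-X^2).
\label{eq:pauli}
\end{equation}

\emph{The first rung.} One-gluon exchange is $-g^2C_F(\cA^--\cA^ij^i)$. For the rung next to the charmonium, $k'=k_0$ and the active current is
\begin{equation}
j^i=-\tau^i\,\tk k-\frac{(i\bar um_1+\tk p)\,\tau^i}{u}.
\end{equation}
Using Eqs.~(\ref{eq:field}) and (\ref{eq:pauli}) and $i\sk k\,N/m=1-N$, we find $\cM^{(0)}=t_1+t_2N(k)$ with
\begin{equation}
t_1=1+\bar uX^2,\qquad
t_2=1-\bar uX^2-\frac{\bar u^2m_1}{u\,m}X+\frac{i\sk p}m\Big(1+\frac{\bar u}uX^2\Big).
\label{eq:t12}
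\end{equation}

\emph{Further single rungs.} Only $\cA^-$ contributes here. With the propagator $-1/k'^-$, adding a rung maps $\cM(k')$ to
\begin{equation}
\frac{\alpha_sC_F}{2\pi}\int\frac{dx'}{x'}\frac{d^2k'}{\pi(\bm k'^2+m^2)}\;\cM(k')\Big[1+\frac{K'^\dagger N(k)}m\Big].
\label{eq:single}
\end{equation}
Let $\cM=\alpha+\beta N$, where the matrices $\alpha$ and $\beta$ depend only on $\rho$ and $\eta$. We have $N(k')K'^\dagger=m$, and the azimuthal averages are $\langle K'^\dagger\rangle=m$ and $\langle N(k')\rangle=m^2/(\bm k'^2+m^2)$. The last term gives no transverse logarithm in Eq.~(\ref{eq:single}). The form of $\cM$ is therefore preserved:
\begin{equation}
(\alpha,\beta)\ \longmapsto\ \big(\cK\alpha,\ \cK(\alpha+\beta)\big).
\label{eq:map}
\end{equation}
The logarithm in $x'$ comes from the double pole of $\cA^-$. The amplitudes in Eqs.~(\ref{eq:t12}) and (\ref{eq:S}) have only a single pole at $u=0$, so a soft active quark does not start a similar ladder.

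\emph{Double rungs.} Let the spectator go through $k\to k'\to k''$. The gluon of the step $k'\to k''$ has indices $(a,i)$ and plus momentum $Q_1^+\simeq x''$. That of $k\to k'$ has $(b,j)$ and $Q_2^+\simeq x'\ll x''$. Their contact vertex with the active quark is
\begin{equation}
g^2\bigg[T^aT^b\,\tau^i\tau^j+\frac{T^bT^a\,\tau^j\tau^i}{1-x''}
-\frac{2(Q_1^+-Q_2^+)}{(Q_1^++Q_2^+)^2}\,[T^a,T^b]\,\delta^{ij}\bigg].
\label{eq:contact}
\end{equation}
The first two terms are the direct and crossed orderings of the quadratic term in Eq.~(\ref{eq:H}). The third is the instantaneous exchange with the gluon current, the last term of Eq.~(\ref{eq:gauss}). On a colour singlet, $T^aT^b$ gives $C_F^2$ and $T^bT^a$ gives $\epsilon C_F^2$. The product of the two transverse fields averages to $-\sigma^i\sigma^jN(k)/[x''x'(\bm k'^2+m^2)]$. After the $k'$ integration the double rung is
\begin{equation}
-\frac{2g^2C_F}{x''^2}\,S(x'')\,N(k)\int d\rho'd\eta',\qquad
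S(x)=xX^2+\frac{\epsilon\,x}{1-x}(1-X^2)-(1-\epsilon),
\label{eq:S}
\end{equation}
and the Sudakov weight turns the integral into $\cK$. Next to the charmonium $x''=\bar u$; inside the chain $S\to S(0)=-(1-\epsilon)$. The crossed term is proportional to $1-X^2$ and acts only on a transversely polarized pair.

\emph{The sum.} Classifying the chains by their last rung gives
\begin{equation}
\alpha=t_1+\cK\alpha,\qquad
\beta=t_2+S(\bar u)\,\cK1+\cK(\alpha+\beta)-(1-\epsilon)\cK^2\alpha .
\end{equation}
Since $\cK\cG=\cG-1$, the solution is $\alpha=t_1\cG1$ and
\begin{equation}
\beta=\Big\{t_2\,\cG+\big[S(\bar u)+t_1\big](\cG-1)+\epsilon\,t_1(\cG-1)^2\Big\}1 .
\end{equation}
At $k=l$ we have $(\cG-1)^21=W-2(F-1)$. This gives our central result,
\begin{equation}
\boxed{\ \cM(l)=t_1F+\big[\,t_2F+\epsilon\,t_1W+t_3(F-1)\,\big]N(l)\ }
\label{eq:master}
\end{equation}
where
\begin{equation}
t_3=S(\bar u)+(1-2\epsilon)t_1=2(1-\epsilon)\bar uX^2+\epsilon\,\frac{\bar u}u(1-X^2)-\epsilon .
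\label{eq:t3}
\end{equation}
No spin projection and no expansion in the relative momenta has been made.

\section{Results and discussion}\label{sec:III}

The functions $g^\pm$ of Ref.~\cite{Bell3} obey $g^+=1+\cK g^+$ and $g^-=1+\cK(g^-+\epsilon g^++1-\epsilon)$. Hence $g^+=F$ and $g^-=1+2(1-\epsilon)(F-1)+\epsilon W$. Their variable $z$ is twice ours, and their Eqs.~(17) and (A7) read
\begin{align}
F(z)&=\frac{2e^{-2z}}{\pi^{3/2}}\int_{-\infty}^\infty dy\,\frac{e^{(y+\sqrt z)^2}}{1+{\rm erfi}^2y}
=1+z+\frac{z^2}6-\frac{z^3}{90}+O(z^4),\nonumber\\
W(z)&=-2z\int_0^1dy\,\ln(1-y)\,e^{-2zy(1-y)}F(zy^2)=2z+\frac{2z^2}3+O(z^4).
\label{eq:closed}
\end{align}
The series also follow directly by iterating Eq.~(\ref{eq:K}).

\subsection{The LCDAs and the $B_c\to J/\psi$ HFFs}

We set $m_1=m$ and fold Eq.~(\ref{eq:master}) with valence wave functions. These carry the bound-state motion only, since their perturbative tails are already in the ladder. Fock states with a non-perturbative gluon are omitted.

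Let $\Psi_h(u,\bm p)$ be the light-front wave function of the $J/\psi$ with polarization $h=\|,\perp$, and let $\chi_h$ be the corresponding triplet spin state. Rotations about the axis and reflections imply, with a common constant,
\begin{equation}
\int d^2p\;\Psi_h^\dagger\Big\{1,\ \frac{i\sk p}m\Big\}\ \propto\ f^h_{J/\psi}\,\chi_h^\dagger\,\big\{\phi_h(u),\ \tilde\phi_h(u)\big\},\qquad\int_0^1du\,\phi_h=1 .
\end{equation}
Here $\phi_h$ is the twist-2 LCDA and $\tilde\phi_h$ is a twist-3 transverse moment. The averages of $t_i/(4\bar u^2)$ are
\begin{align}
\bar t_1^{\,\|}&=\int_0^1\frac{du}{4\bar u^2}(1+\bar u)\phi_\|, &
\bar t_1^{\,\perp}&=\int_0^1\frac{du}{4\bar u^2}\,\phi_\perp,\nonumber\\
\bar t_2^{\,\|}&=\int_0^1\frac{du}{4\bar u^2}\frac{(u-\bar u)\phi_\|+\tilde\phi_\|}u, &
\bar t_2^{\,\perp}&=\int_0^1\frac{du}{4\bar u^2}(\phi_\perp+\tilde\phi_\perp),\nonumber\\
\bar t_3^{\,\|}&=\int_0^1\frac{du}{4\bar u^2}\big[2(1-\epsilon)\bar u-\epsilon\big]\phi_\|, &
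\bar t_3^{\,\perp}&=\epsilon\int_0^1\frac{du}{4\bar u^2}\frac{\bar u-u}u\,\phi_\perp .
\label{eq:tbar}
\end{align}

On the $B_c$ side, the last propagator of the active quark gives $1/\omega$, where $\omega$ is the value of $l^-$ in the $B_c$ rest frame. In that frame $N(l)\psi_+=(m/\omega)\psi_-$. The components $\psi_\mp$ define the heavy-meson LCDAs $\phi_\pm(\omega)$~\cite{GN}. The two structures $1$ and $N(l)$ in Eq.~(\ref{eq:master}) therefore give
\begin{equation}
I_-=\int d\omega\,\frac m\omega\,\phi_-(\omega),\qquad
I_+=\int d\omega\,\frac{m^2}{\omega^2}\,\phi_+(\omega)=\int d\omega\,\frac m\omega\,\phi_+(\omega).
\end{equation}
To see the last equality, note that a spectator of canonical spin $\chi$ has $\psi_\pm\propto(l^\pm+m\pm i\sk l)\chi$. For an S wave at fixed $|\vec l\,|$, it follows that $\phi_+\propto\omega+m$ on an interval whose end points have the product $m^2$. The integral of $1-m^2/\omega^2$ over that interval vanishes.

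The factorizable part is linear in the field $\cA^i\propto N(l)/\bar u$ and has no factor $1/\omega$. It is thus proportional to $I_+\int du\,\phi_h/\bar u$.

The remaining kinematic coefficients are fixed by the static Born limit. A spin-independent $\cM$ contributes equally to $\cH_t$, $\cH_0$, $\cH_{1,2}/\sqrt{2\hat q}$ and the $B_c\to\eta_c$ form factor $f_+$, by spin symmetry. By Eq.~(3.1) of Ref.~\cite{Bell1}, the common factor is
\begin{equation}
\cN_h=\frac{\pi\alpha_sC_F\,f_{B_c}f^h_{J/\psi}\,m_b}{N_c\,m\,E^2}.
\end{equation}
In the static limit $\cN_h=\cN$ and $\cM^{(0)}=2-X/2$. The full Born results, Eqs.~(9)--(12) of Ref.~\cite{QS}, become $\cH_t=2\cN$, $\cH_0=(2-\hat q)\cN$ and $\cH_{1,2}=2\sqrt{2\hat q}\,\cN$. The factorizable parts are then $\cN/2$, $(1-2\hat q)\cN/2$ and $0$. We obtain
\begin{equation}
\boxed{\ \begin{aligned}
\cH_t&=\cN_\|\,e^{-z}\,\big[\Xi_\|+\Delta\big],\\
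\cH_0&=\cN_\|\,e^{-z}\,\big[\Xi_\|+(1-2\hat q)\Delta\big],\\
\cH_1&=\cH_2=\sqrt{2\hat q}\;\cN_\perp e^{-z}\,\Xi_\perp,
\end{aligned}\ }
\label{eq:HFF}
\end{equation}
with
\begin{equation}
\Xi_h=I_-\bar t_1^{\,h}F+I_+\big[\bar t_2^{\,h}F+\epsilon\,\bar t_1^{\,h}W+\bar t_3^{\,h}(F-1)\big],\qquad
\Delta=I_+\int_0^1du\,\frac{\phi_\|}{4\bar u}.
\label{eq:Xi}
\end{equation}
Equation~(\ref{eq:HFF}) satisfies the exact kinematic constraint $\cH_0(0)=\cH_t(0)$. The sum-rule values $0.915$ and $0.644$ of Ref.~\cite{Cheng} do not.

Equation~(\ref{eq:Xi}) can be expanded to any order in the velocities. For the first order, let $\delta_\psi=\langle\vec p^{\,2}\rangle/(3m^2)$ and $\delta_B=\langle\vec l^{\;2}\rangle/(3m^2)$, where the averages are linear in the rest-frame wave functions. Then $\int du\,(2u-1)^2\phi_h=\delta_\psi$. The spinors given above, that is, the Melosh rotation~\cite{Melosh}, yield $\Psi_h^\dagger\propto\chi_h^\dagger[1+i(\tk p-\sk p)/(2m)]$. Hence $\int du\,\tilde\phi_h=(1-X)\delta_\psi$. They also give the weights $1\mp l_z/(2m)$ for $\phi_\pm$. We find $I_-=1$, $I_+=1-\delta_B$, $\Delta=(1+\delta_\psi-\delta_B)/2$ and the entries of Table~\ref{tab:v2}.

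\begin{table}[h]
\caption{The moments~(\ref{eq:tbar}) through first order in the squared velocity.}\label{tab:v2}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
$h$ & $\bar t_1^{\,h}$ & $\bar t_2^{\,h}$ & $\bar t_3^{\,h}$\\
\hline
$\|$ & $\frac32+\frac72\delta_\psi$ & $2\delta_\psi$ & $1-2\epsilon+(1-4\epsilon)\delta_\psi$\\
$\perp$ & $1+3\delta_\psi$ & $1+4\delta_\psi$ & $-2\epsilon\,\delta_\psi$\\
\hline
\end{tabular}
\end{table}

In the static limit $\Delta=1/2$ and
\begin{equation}
\Xi_\perp=2F+\epsilon W,\qquad
\Xi_\|=\tfrac32(F+\epsilon W)+(1-2\epsilon)(F-1),\qquad
\Xi_{\eta_c}=\Xi_\|+F,
\label{eq:static}
\end{equation}
where the last expression is the case $X=-1$. For $N_c=3$ both functions can be eliminated, leaving the all-order relation $3\Xi_\|+\Xi_{\eta_c}=6\Xi_\perp-5$. Expanding with Eq.~(\ref{eq:closed}) gives
\begin{align}
\frac{\cH_{1,2}}{\cH_{1,2}^{\rm Born}}&=1+\epsilon z-\frac{1+2\epsilon}3z^2+\frac{14+15\epsilon}{90}z^3+\dots
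=1-\frac z8-\frac{z^2}4+\frac{97z^3}{720}+\dots,\label{eq:serT}\\
\frac{\cH_t}{\cH_t^{\rm Born}}&=1+\frac{1+2\epsilon}4z-\frac{13+4\epsilon}{24}z^2+\frac{85-26\epsilon}{360}z^3+\dots
=1+\frac{3z}{16}-\frac{25z^2}{48}+\frac{353z^3}{1440}+\dots,\label{eq:serL}
\end{align}
where the second forms are for $N_c=3$. Three comparisons with earlier calculations support these results.

I) For $X=-1$, $\bm p=\bm l=0$ and $m_1=um/\bar u$, Eq.~(\ref{eq:master}) gives
\begin{equation}
e^{-z}\cM=2+\bar u+(2\bar u+\epsilon)z-\Big[\frac23+2\bar u+\epsilon\Big(\frac12-\frac{\bar u}3\Big)\Big]z^2+\dots .
\end{equation}
This agrees with Eqs.~(3.1), (3.5) and (3.29) of Ref.~\cite{Bell1} for all $\bar u$ and $N_c$. At $\bar u=1/2$, $\Xi_{\eta_c}$ agrees to all orders with Eq.~(12) of Ref.~\cite{Bell3}.

II) The one-loop term of Eq.~(\ref{eq:serT}) is $(\alpha_s/4\pi)(C_F-C_A/2)L^2$. It agrees with the full one-loop calculation, Eq.~(21) of Ref.~\cite{QS}. This tests the crossed term of Eq.~(\ref{eq:S}), without which the coefficient would be halved.

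III) In the notation of Ref.~\cite{QS}, $\cH_t-\cH_0=q^2a_-/(2m_\psi)$ at leading power. We find $\cH_t-\cH_0=\hat q\,\cN e^{-z}$, in agreement with the term $-C_FL^2$ in their Eq.~(25).

For $A_0(0)$ we disagree with the literature. Let $\delta_f$ be the coefficient of $\alpha_s/(4\pi)$ in $f/f^{\rm Born}$. Equation~(\ref{eq:serL}) gives
\begin{equation}
\delta_{A_0}\simeq\Big(\frac34C_F-\frac14C_A\Big)L^2=+\frac14L^2,
\label{eq:A0}
\end{equation}
whereas Eq.~(38) of Ref.~\cite{QSYZ} has $(\frac12C_F-\frac38C_A)L^2=-\frac{11}{24}L^2$. The difference can be located. In terms of the form factors $g$, $a_0$ and $a_\pm$ of Ref.~\cite{QS},
\begin{equation}
2m_\psi A_0(0)=a_0+\tfrac12(M^2-m_\psi^2)(a_++a_-).
\end{equation}
At Born level, $a_0$, $a_+$ and $a_-$ contribute the fractions $\frac{m_b}{4m}+\frac32$, $-\frac{m_b}{4m}-\frac34$ and $\frac14$. At leading power $\delta_{a_0}=\delta_{a_+}=\delta_g$, so
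\begin{equation}
\delta_{A_0}=\frac34\delta_g+\frac14\delta_{a_-}+\lim_{m/m_b\to0}\frac{m_b}{4m}\,(\delta_{a_0}-\delta_{a_+}).
\end{equation}
The last term needs the first power correction to $\delta_{a_0}$ and $\delta_{a_+}$. Inserting Eqs.~(22) and (26) of Ref.~\cite{QS} shows that the published formula equals $\frac34\delta_g+\frac14\delta_{a_-}$, including its single logarithms and constants. It thus amounts to setting the last term to zero. Our calculation projects directly on the longitudinal state and involves no such cancellation. It gives $(\frac14C_F+\frac18C_A)L^2$ for that term. The correction concerns the asymptotic formula only, and not one-loop results that keep the full mass dependence.

\subsection{The two-body decays $B_c\to J/\psi+(P,V)$}

Let $Y=\pi,K,\rho$ or $K^*$. At leading power only helicity zero contributes, and the amplitude is the sum of a form-factor term and a spectator-scattering term~\cite{BBNS,BPRS}. The second term is absent from the naive factorization of Ref.~\cite{Cheng}, but here it is of the same order as the first. We use the convention $a_1=C_2+C_1/N_c$, in which the colour-octet operator has the coefficient $2C_1$. By Eq.~(10) of Ref.~\cite{QSYZ}, the static Born ratio of the octet and singlet matrix elements tends to $(8N_c)^{-1}\int_0^1dy\,\phi_Y(y)/y$. Here $\phi_Y$ is the twist-2 LCDA of $Y$, and $y$ is the momentum fraction of its up quark or antiquark.

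The spectator term has one transverse gluon at the hard vertex. By Sec.~\ref{sec:II} it is proportional to $\Delta e^{-z}$, while the form-factor term is proportional to $(\Xi_\|+\Delta)e^{-z}$. Hence
\begin{align}
\Gamma(B_c\to J/\psi\,Y)&=\frac{G_F^2m_b^3}{32\pi}\,\big|V_{cb}V_{uq}f_Y\,a_Y\,\cH_t(0)\big|^2,\nonumber\\
a_Y&=a_1+\frac{C_1}{N_c}\,\frac{\Delta}{\Xi_\|+\Delta}\int_0^1dy\,\frac{\phi_Y(y)}y .
\label{eq:twobody}
\end{align}
As a check, the one-loop octet amplitude in Eq.~(42) of Ref.~\cite{QSYZ} contains $-(C_A/2-1/6)L^2$. For $N_c=3$ this is $-C_FL^2$, as the factor $e^{-z}$ requires.

The kaon-to-pion ratio follows as
\begin{equation}
{\cal R}_{K/\pi}=\bigg|\frac{V_{us}f_K\,a_K}{V_{ud}f_\pi\,a_\pi}\bigg|^2 .
\end{equation}
The overall Sudakov factor cancels. The soft-quark logarithms remain in the weight of the spectator term, which in the static limit is $1/(2\Xi_\|+1)=1/(4+19z/4+\dots)$.

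\subsection{The semi-leptonic decays $B_c\to J/\psi\,\ell\nu_\ell$}

Inserting Eq.~(\ref{eq:HFF}) into Eq.~(\ref{eq:width}) gives the resummed spectrum at large recoil. For a massless muon the differential lepton-universality ratio is
\begin{align}
\frac{d\Gamma_\tau}{d\Gamma_\mu}&=\Big(1-\frac{m_\tau^2}{q^2}\Big)^2\Big[1+\frac{m_\tau^2}{2q^2}(1+3\zeta)\Big],\nonumber\\
\zeta&=\frac{(\Xi_\|+\Delta)^2}{\big[\Xi_\|+(1-2\hat q)\Delta\big]^2+4\hat q\,\big(f^\perp_{J/\psi}/f^\|_{J/\psi}\big)^2\,\Xi_\perp^2}.
\end{align}
In the static limit $\zeta$ depends only on $z$ and $\hat q$. The double logarithms do not cancel, because they depend on the helicity. For example, at large $N_c$ Eq.~(\ref{eq:static}) gives $\Xi_\|/\Xi_\perp=5/4-1/(2F)$. Since $F\approx2z-1$ at large $z$~\cite{Bell1,Bell3}, this ratio goes from $3/4$ at $z=0$ to $5/4$ as $z\to\infty$.

At the physical masses, $2E/m_\psi\simeq2.5$ at $q^2=0$, so $z\approx0.02$ for $\alpha_s=0.25$. Power corrections and non-logarithmic terms are then more important than the terms summed here. The integrated ratios ${\cal R}_{J/\psi}$ and ${\cal R}_{\pi/\mu\nu}$ also involve small recoil, where our limit does not apply. We therefore claim no improvement on the lattice numbers~\cite{Harrison}.

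\section{Summary}\label{sec:IV}

We have summed the leading double logarithms of the four $B_c\to J/\psi$ HFFs at large recoil to all orders in $\alpha_s$. Equation~(\ref{eq:master}) holds for any quark spins and relative momenta, and contains the known $\eta_c$ result as a special case. Equations~(\ref{eq:HFF}) and (\ref{eq:Xi}) express the HFFs through two known functions and a few moments of the LCDAs. They also determine the heavy-quark limit of the two-body widths and of the large-recoil semi-leptonic spectra, to the same accuracy.

The results agree with the known one-loop double logarithms of the transverse and factorizable form factors and of spectator scattering. They correct that of $A_0(0)$, whose sign changes. The two-loop coefficients in Eqs.~(\ref{eq:serT}) and (\ref{eq:serL}) can be tested by taking $m_c/m_b\to0$ in the non-annihilation graphs of Refs.~\cite{Shi,Tao}. The next-to-leading logarithms and the power-suppressed difference $\cH_2-\cH_1$ remain to be resummed.

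\end{document}
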